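\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\bn}{\bar{\mathbf n}}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{Instantaneous symmetry breaking of chemotactic bands with discontinuous advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chemotaxis model in which bacteria drift at constant speed up the gradient of their own signal. Its exponential cluster is known to be stable on the line. We prove that in a channel, however narrow, the same cluster is the initial datum of uncountably many solutions which cease to be planar immediately. The Cauchy problem is therefore ill-posed in every dimension $d\ge2$. The same holds for a whole class of planar data. The solutions leave the planar state like $e^{-c/t}$, and we show that no faster departure is possible, up to the value of $c$. They are built as an inverse cascade of transverse frequencies coming from infinity. The cascade is driven by a logarithmic singularity of the drift along the ridge of the signal, and it is sustained by resonances between high and low modes.
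\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the transverse behaviour of bands of chemotactic bacteria. Cells such as \emph{Escherichia coli} secrete an attractant and gather into clusters \cite{Mittal}, or into pulses that travel along a microchannel \cite{Saragosti}. Their response is very steep, and the model of \cite{Saragosti} idealises it by retaining only the direction of the gradient. With a quasi-stationary signal and no nutrient, the cell density $\rho$ and the signal $S$ solve
\begin{subequations}\label{model}
\begin{align}
&\partial_t\rho=\Delta\rho-\chi\dv\Big(\rho\,\frac{\nabla S}{|\nabla S|}\Big),\label{model1}\\
&-\Delta S+\alpha S=\rho ,
\end{align}
\end{subequations}
where $\chi,\alpha>0$. We pose \eqref{model} in the channel $\Omega=\R\times(0,W)\ni(x,y)$, with no-flux conditions on the walls. A \emph{solution} is a weak solution $\rho\in C([0,T];L^2)\cap L^2(0,T;H^1)$. Where $\nabla S=0$, the quotient in \eqref{model1} may be any measurable vector of length at most one. Our examples will not use this freedom.

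We call a solution \emph{planar} if it does not depend on $y$. Planar solutions obey the equation studied by Calvez and Hoffmann \cite{CH}. They proved that the stationary cluster $e^{-\chi|x|}$ is locally exponentially stable on the line, up to translation, and they left the question of uniqueness aside. The relevance of the one-dimensional theory rests on the expectation that a narrow channel keeps the band planar, since transverse diffusion acts at the rate $\pi^2/W^2$. We show that this fails for \eqref{model}, even when the initial perturbation is zero.

A profile $\rho_0(x)=q_0(x)e^{-\chi|x|}$ is called \emph{admissible} if $q_0$ is positive, even and $C^2$, if $q_0$, $1/q_0$ and $q_0''$ are bounded, and if $\sup|q_0'|/q_0<\chi$. It generates a global planar solution $(\bar\rho,\bar S)$, see Section~\ref{sec:planar}. The choice $q_0=1$ gives the stationary cluster. Here is the main result.

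\begin{theorem}\label{thm:main}
Let $\chi,\alpha,W>0$ and let $\rho_0$ be admissible. There exist $T,c,C>0$ and uncountably many solutions of \eqref{model} on $[0,T]$ with initial datum $\rho_0$, each of which satisfies, for all $0<t\le T$,
\begin{equation}\label{eq:close}
|\rho(t)-\bar\rho(t)|\le e^{-c/t}\bar\rho(t),\qquad x\,\partial_xS(t,x,y)<0\quad\text{for }x\ne0,
\end{equation}
and
\begin{equation}\label{eq:nonplanar}
\Big\|\rho(t)-\frac1W\int_0^W\rho(t)\,\rd y\Big\|_{L^1(\Omega)}\ge e^{-C/t}.
\end{equation}
\end{theorem}

The following estimate shows that the scale $e^{-c/t}$ is optimal. It is proved in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:upper}
Let $\rho$ be any solution of \eqref{model}, and set $E^2=\int_\Omega|\nabla(S-\bar S)|^2+\alpha(S-\bar S)^2$. There is a constant $C$, independent of $\rho$, such that if $E(0)<1$ then
\[
E(t)\le\exp\Big(-\frac1{Ct+1/|\log E(0)|}\Big)
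\]
as long as the denominator is at most $1$. In particular, $E(0)=0$ implies $E(t)\le e^{-1/(Ct)}$ for $Ct\le1$.
\end{proposition}

Some comments are in order.
\begin{enumerate}
\item The planar cluster is nonlinearly unstable in every channel. Restarting our solutions at a small positive time gives data arbitrarily close to the cluster which reach the fixed distance $e^{-C/T}$ within time $T$. There is no continuous dependence on the data.
\item The non-uniqueness does not come from rough data or from a weak notion of solution. The densities are positive and H\"older continuous, and by \eqref{eq:close} the drift is unambiguous outside the line $x=0$.
\item Adding dummy variables gives the same result in $\R\times(0,W)\times\omega$, for any bounded Lipschitz domain $\omega$. This covers the rectangular channels of the experiments, and every dimension $d\ge2$.
\item The planar flow preserves admissibility, so the solution $\bar\rho$ can branch at any time.
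\item The result is local in time, and $T$ depends on $W$. We do not describe the long-time behaviour, nor the evolution of a typical perturbation.
\end{enumerate}

\subsection*{Method.}
The following heuristics guide the proof. Near the ridge $x=0$ we have $\partial_x\bar S\simeq-\kappa x$. A perturbation $s$ of the signal creates the transverse drift $\chi\,\partial_ys/\sqrt{\kappa^2x^2+(\partial_ys)^2}$, whose integral in $x$ is about $\frac{2\chi}\kappa\,\partial_ys\log(1/|\partial_ys|)$. A perturbation of size $\eps$ thus feels an aggregation term on the ridge, of strength $\ell\simeq\frac{2\chi}{\kappa}\log(1/\eps)$.

A fixed transverse frequency $k$ grows at a rate of order at most $k\ell$. This gives $\dot\eps\lesssim k\eps\log(1/\eps)$, which satisfies Osgood's uniqueness condition. Frequencies of order $\ell$ grow at a rate of order $\ell^2$, and $\dot\eps=\eps\log^2\eps$ has the solution $e^{-1/t}$. The dominant frequency must therefore come down from infinity as the amplitude increases. In our solutions the frequency $K=3^n$ dominates for a time of order $1/K$, saturates, and is replaced by $K/3$.

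The difficulty is that the later frequencies cannot be planted in advance. Traced backwards in time by the linear dynamics, each of them decays more slowly than the solution itself. They have to be produced by the nonlinearity. The pattern $\cos Ky$ modulates $\ell$ by a multiple of $-\log|\sin Ky|$, and this couples a low mode $k$ to the mode $2K+k$. The coupling is efficient at the instant when the two modes have the same growth rate. We solve for slowly growing modes forwards in time and for rapidly growing modes backwards, as in the Lyapunov--Perron method. A mode that changes from slow to fast then imposes one compatibility condition. We arrange that this always happens at a resonance, and we meet the condition by tuning the amplitude of the mode $2K+k$. The transfer is a dissipative analogue of a Landau--Zener crossing.

\subsection*{Earlier work and perspectives.}
For smooth flux-limited responses the Cauchy problem is globally well posed \cite{PVW}. Existence and uniqueness are proved in \cite{GIZ} for a related local equation with saturated discontinuous advection. Stiff responses can destabilise the uniform state \cite{PY}, and a formal linear analysis of fingering of chemotactic fronts with smooth sensing is given in \cite{AMD}. We are not aware of an earlier non-uniqueness result for \eqref{model}. For the classical Keller--Segel system, non-uniqueness in classes of unbounded densities is derived in \cite{LP} from a self-similar instability.

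For scalar semilinear heat equations, uniqueness of the zero solution is governed by Osgood's condition, through the comparison principle \cite{FW,LRS}. No such principle is available here. The idea of obtaining non-uniqueness from a cascade that enters from infinite frequency comes from work on the Navier--Stokes equations and their dyadic models \cite{Palasek,CP,CDP}. There the cascade is carried by a quadratic interaction of large fields. Here the perturbation is flat at $t=0$, and the cascade is carried by a logarithm.

The travelling pulses of the full system of \cite{Saragosti} have the same kind of ridge. We expect them to break up in the same way. Our proof uses evenness in $x$ and the elliptic equation for $S$, and it does not cover that case.

\section{Separating the ridge from the bulk}

By scaling we assume $W=\pi$ and $\rho_0(0)=1$. We reflect across the walls and work on $\R\times\T$, where $\T=\R/2\pi\mathbb Z$, with functions that are even in $x$ and in $y$. The measure $\rd y$ on $\T$ is normalised to have mass one. The constants $c,C$, and those hidden in $\lesssim$ and $\approx$, depend only on $\chi,\alpha,\rho_0$.

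\subsection{Planar solutions}\label{sec:planar}
Let $q$ solve $\partial_tq=\partial_x^2q-\chi\partial_xq$ for $x>0$, with $\partial_xq(t,0)=0$ and $q(0)=q_0$. Extend it evenly and set $\bar\rho=qe^{-\chi|x|}$. Let $\chi'=\sup|q_0'|/q_0<\chi$. The maximum principle, applied to $q$, $\partial_tq$ and $\chi'q\pm\partial_xq$, gives $q\approx1$, $|\partial_tq|\lesssim1$ and $|\partial_xq|\le\chi'q$. Hence $-\partial_x\bar\rho\approx e^{-\chi x}$ for $x>0$.

The function $P=-\partial_x\bar S$ is odd and solves $-\partial_x^2P+\alpha P=-\partial_x\bar\rho$. By comparison,
\[
P(t,x)\approx\frac{e^{-\sqrt\alpha x}-e^{-\chi x}}{\chi-\sqrt\alpha}\qquad(x>0),
\]
where the quotient is understood as a limit if $\alpha=\chi^2$. So $\bar\rho$ solves \eqref{model}, with drift direction $\bn=(-\sign x,0)$. The slope $\partial_xP(t,0)=\bar\rho(t,0)-\alpha\bar S(t,0)$ is Lipschitz in $t$. With $\kappa=\partial_xP(0,0)>0$, we obtain
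\begin{equation}\label{eq:background}
\begin{aligned}
&\bar\rho=1+O(|x|+t),\qquad P=\kappa x\,(1+O(|x|+t)),\qquad |P|\approx|x|&&\text{for }|x|\le1,\\
&\bar\rho\lesssim\bar S\lesssim|P|&&\text{for }|x|\ge1.
\end{aligned}
\end{equation}

\subsection{The ridge operator}
Write $S=\bar S+s$ and $\rho=\bar\rho+r$, so that $r=(\alpha-\Delta)s$. Set
\[
(s,\psi)=\iint(\nabla s\cdot\nabla\psi+\alpha s\psi)=\iint r\psi,\qquad \langle F,\nabla\psi\rangle=\iint F\cdot\nabla\psi .
\]
Then \eqref{model} reads
\begin{equation}\label{eq:weak}
(\partial_ts,\psi)=(\Delta s,\psi)+\langle F,\nabla\psi\rangle,\qquad F=\chi\Big(\rho\frac{\nabla S}{|\nabla S|}-\bar\rho\,\bn\Big).
\end{equation}
We identify a flux $F$ with the functional $\psi\mapsto\langle F,\nabla\psi\rangle$, so that \eqref{eq:weak} becomes $\partial_ts=\Delta s+F$. For $\ell>0$, the leading part of this equation is the operator $L$, self-adjoint for $(\cdot,\cdot)$, defined by
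\[
(Ls,\psi)=(\Delta s,\psi)+\ell\int_\T\partial_ys(0,y)\,\partial_y\psi(0,y)\,\rd y .
\]

By \emph{mode} $k$ we mean the functions $f(x)\cos ky$. On mode $k\ge1$, $L$ is a nonnegative rank-one perturbation of $\Delta$. It therefore has at most one eigenvalue above $-k^2$, and the rest of its spectrum lies in $(-\infty,-k^2]$. The eigenvalue equation is $(\alpha-\Delta)(\lambda-\Delta)s=\ell k^2s|_{x=0}\,\delta_0$. With $k_\alpha=\sqrt{k^2+\alpha}$, its solution is
\[
\lambda_k=\mu^2-k^2,\qquad \mu(\mu+k_\alpha)=\frac{\ell k^2}{2k_\alpha},\quad\mu>0,\qquad e_k\propto\big(e^{-k_\alpha|\cdot|}*e^{-\mu|\cdot|}\big)(x)\cos ky .
\]
We normalise by $k(e_k,e_k)=1$ and $g_k:=k\,e_k(0,0)>0$. For $\xi\ge0$ and $v>0$, define
\[
\Lambda(\xi,v)=m^2-\xi^2,\qquad\text{where }m\ge0,\quad m(m+\xi)=2\xi v .
\]
If $\ell=4Kv$, then
\begin{equation}\label{eq:lambda}
\lambda_k\le K^2\Lambda(k/K,v)\ \text{ for all }k\ge1,\qquad \lambda_k=K^2\Lambda(k/K,v)+O(1)\ \text{ if }k\approx\ell\approx K .
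\end{equation}
The proof of the next lemma is in Appendix~\ref{app:dispersion}.

\begin{lemma}\label{lem:dispersion}
The function $\Lambda$ is $C^1$ and homogeneous of degree two, and $\Lambda(0,v)=\Lambda(v,v)=0$. Moreover:
\begin{enumerate}[(a)]
\item $\partial_\xi\Lambda>0$ for $\xi<\xi^*$ and $\partial_\xi\Lambda<0$ for $\xi>\xi^*$, where $\xi^*=2(\sqrt5-2)v\in(v/3,v/2)$.
\item $\partial_v\Lambda$ is positive for $\xi>0$, and it increases with $\xi$.
\item There is $v_1\in(1,7/6)$ such that $\Lambda(2,v)<\Lambda(1,v)$ for $v\le3v_1$.
\item For small $\xi\ge0$ there is a $C^1$ function $V(\xi)$ with $V(0)=2$, $V'>0$ and $\Lambda(\xi,V(\xi))=\Lambda(2+\xi,V(\xi))$.
\end{enumerate}
\end{lemma}

\subsection{Norms at frequency $K$}
For an integer $K\ge1$, let $\|s\|_a^2=K\big((1-K^{-2}\Delta)^as,s\big)$. This is the $H^a$ norm of $(\nabla s,\sqrt\alpha s)$ in the variables $(Kx,Ky)$, averaged over $\T$. We fix
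\[
\theta=0.52,\qquad \tn s=\|s\|_{1.45},\qquad \|F\|_*=\|F\|_{-\theta}=\sup_{\|\psi\|_\theta\le1}K|\langle F,\nabla\psi\rangle| .
\]
The Sobolev embedding in $x$ gives, uniformly in $K$,
\begin{equation}\label{eq:trace}
\big\|\sup_x|\nabla\psi|\big\|_{L^2(\T)}\lesssim\|\psi\|_\theta,\qquad \|\nabla\psi(x,\cdot)-\nabla\psi(0,\cdot)\|_{L^2(\T)}\lesssim|Kx|^{0.02}\|\psi\|_\theta .
\end{equation}
We also have
\begin{equation}\label{eq:dual}
\|F\|_*\lesssim K\Big\|\int|F|\,\rd x\Big\|_{L^2(\T)},\qquad \|F\|_*\lesssim K^{1/2}\|F\|_{L^2},\qquad \|(\alpha-\Delta)s\|_{L^2}\lesssim K^{1/2}\tn s .
\end{equation}
Cut $\T$ into $2K$ \emph{cells} of length $\pi/K$. Let $[s]_j$ be the $C^{0.45}$ norm of $\nabla s$ over $\R$ times the $j$-th cell, in the variables $(Kx,Ky)$. The two-dimensional Sobolev embedding gives
\begin{equation}\label{eq:cells}
\frac1{2K}\sum_j[s]_j^2\lesssim\tn s^2 .
\end{equation}
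So $[s]_j\lesssim K^{1/2}\tn s$ in general, and $[s]_j\lesssim\tn s$ if $s$ is $2\pi/K$-periodic. Finally, for $k\approx\ell\approx K$ the explicit formula for $e_k$ gives
\begin{equation}\label{eq:ek}
g_k\approx1,\qquad\tn{e_k}\approx1,\qquad\tn{\partial_\ell e_k}\lesssim K^{-1},\qquad K|e_k|+|\nabla e_k|\lesssim e^{-cK|x|}.
\end{equation}

\section{Design of the cascade}

\subsection{One stage}
In rescaled variables, the dominant frequency is $\xi=1$ and the strength of the ridge is $v(\tau)$. We also need a moving threshold frequency $\zeta(\tau)$. Set
\[
D(\xi,\tau)=\Lambda(\xi,v(\tau))-\Lambda(\zeta(\tau),v(\tau)).
\]

\begin{lemma}\label{lem:stage}
There are $v_*\in(1,v_1]$, an irrational $\zeta_0\in(0,1/70)$, times $0<\tau_1<\tau_2<M$, and continuous functions $v,\zeta$ on $[0,M]$, of class $C^1$ on each of the three closed subintervals, with the following properties.
\begin{enumerate}[(a)]
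\item $v'=-\Lambda(1,v)$, $v(0)=3v_*$ and $v(M)=v_*$.
\item $\zeta$ increases from $6\zeta_0$ to $7\zeta_0$ on $[0,\tau_1]$, decreases to $\zeta_0$ on $[\tau_1,\tau_2]$, and increases to $2\zeta_0$ on $[\tau_2,M]$.
\item $D(\cdot,\tau)$ has two zeros and is positive between them. The smaller zero is $\zeta(\tau)$. On $[\tau_1,\tau_2]$ the larger zero is $2+\zeta(\tau)$. On each subinterval $\partial_\tau D<0$ at both zeros, except at the smaller zero on $[\tau_1,\tau_2]$, where $\partial_\tau D>0$.
\item $\int_0^\tau D(1,\tau')\,\rd\tau'\approx\min(\tau,M-\tau)$ for $0\le\tau\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $v_*\in(1,v_1]$, condition (a) defines $v$ and $M$. Since $\Lambda(1,1)=0$, we have $M\to\infty$ as $v_*\to1$. For small $\zeta_0$, define $\tau_1,\tau_2$ by $v(\tau_1)=V(7\zeta_0)$ and $v(\tau_2)=V(\zeta_0)$. Put $\zeta=V^{-1}\circ v$ on $[\tau_1,\tau_2]$, and take $\zeta$ affine on the other two subintervals. This gives (b).

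The description of the zeros follows from Lemma~\ref{lem:dispersion}(a) and (d). At the smaller zero, $\partial_\tau D=-\partial_\xi\Lambda(\zeta,v)\zeta'$. At the larger zero $\xi$, on the two outer subintervals,
\[
\partial_\tau D=\big(\partial_v\Lambda(\xi,v)-\partial_v\Lambda(\zeta,v)\big)v'-\partial_\xi\Lambda(\zeta,v)\zeta'<0 .
\]
On the middle one, differentiating $D(2+\zeta(\tau),\tau)=0$ gives $\partial_\tau D=-\partial_\xi\Lambda(2+\zeta,v)\zeta'<0$. This proves (c).

We have $\int_0^M\Lambda(1,v)\,\rd\tau=2v_*$. Fix $\zeta_0$ so small that $\int_0^M\Lambda(\zeta,v)\,\rd\tau<2$ when $v_*=v_1$. This last integral is at least $M\Lambda(\zeta_0,1)$, so it tends to infinity as $v_*\to1$. By continuity we can choose $v_*$ with $\int_0^MD(1,\tau)\,\rd\tau=0$. Now $D(1,0)>0$, and by (c) the function $D(1,\cdot)$ can only cross zero downwards. So it changes sign exactly once and $D(1,M)<0$. This gives (d).
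\end{proof}

\subsection{Stages and weights}
Let $\gamma=2\kappa/\chi$, $K_n=3^n$ and $t_n=\gamma M/(2K_n)$. \emph{Stage $n$} is the time interval $[t_n,t_{n-1}]$, of length $\gamma M/K_n$. We use the stages $n\ge n_0$ and put $T=t_{n_0-1}$. The integer $n_0$ is taken large, and no constant depends on it.

During stage $n$ we write $K=K_n\approx1/t$, and all norms are taken at this frequency. Let $\tau=K(t-t_n)/\gamma$, and let $d(t)$ be the distance from $t$ to the ends of the stage. Define
\begin{equation}\label{eq:weights}
\ell=4Kv(\tau),\qquad \eps=K^{-1}e^{-\gamma Kv(\tau)},\qquad b=K^{2/5}\eps\,\exp\Big(-\gamma K\int_0^\tau D(1,\tau')\,\rd\tau'\Big).
\end{equation}
From now on $L$, $\lambda_k$ and $e_k$ depend on time through $\ell(t)$. Set
\[
\omega_k=K^2\Lambda(k/K,v),\qquad\beta=K^2\Lambda(\zeta,v)\approx K^2 .
\]
Then
\begin{equation}\label{eq:rates}
\ell=\frac{2\chi}\kappa\log\frac1{K\eps},\qquad \frac{\dot\eps}\eps=\omega_K,\qquad\frac{\dot b}b=\beta,\qquad \eps e^{-CK^2d}\le b\le K^{2/5}\eps e^{-cK^2d}.
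\end{equation}
By homogeneity of $\Lambda$, the functions $\ell$, $\omega_k$ and $\beta$ are continuous from one stage to the next. The weights $\eps$ and $b$, and the norms, change by bounded factors. Since $|\dot\ell|\lesssim K^2$, we have $\tn{\partial_te_k}\lesssim K$ for $k\approx K$.

The mode $K$ will have amplitude about $\eps$. The weight $b$ will bound the modes that are not multiples of $K$. The remaining part of the nonzero multiples of $K$ will be bounded by
\[
w=\eps\big(K^{-1}\log K+K^{1/2}e^{-c_0K^2d}\big).
\]
Using \eqref{eq:rates} and Lemma~\ref{lem:dispersion}(c), we fix $c_0>0$ so small that $b\le w$ and
\begin{equation}\label{eq:gap}
\max\{\Lambda(2,v),-1\}\le\Lambda(1,v)-2c_0\qquad(1\le v\le3v_1).
\end{equation}

\subsection{Fast and slow modes}
At time $t$, a mode $k$ is \emph{free} if $K$ does not divide $k$. Since $K$ decreases with time, each mode is free during an initial time interval. We denote by $\Pi^\perp$ the projection onto the free modes, and by $\Pi$ the projection onto the nonzero multiples of $K$.

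A free mode is \emph{active} if $\zeta_0/2\le k/K\le4$. A mode is active during a bounded number of consecutive stages. An active mode is \emph{fast} if $\omega_k>\beta$, and \emph{slow} otherwise. It is slow when it enters or leaves the range $\zeta_0/2\le k/K\le4$. A passage from fast to slow is a \emph{peak}, and a passage from slow to fast is a \emph{valley}.

We have $\omega_k-\beta=K^2D(k/K,\tau)$, so Lemma~\ref{lem:stage}(c) locates the valleys. The modes with a valley in stage $n$ are those of
\[
\cK_n=\{k:\ \zeta_0<k/K<7\zeta_0\}.
\]
The valley of $k\in\cK_n$ occurs at the time $p_k=p_{n,k}$ when $\tau\in(\tau_1,\tau_2)$ and $\zeta(\tau)=k/K$. The mode $k$ does not change type at any other $\tau\in[\tau_1,\tau_2]$. Its \emph{partner} $2K+k$ changes type exactly once during the stage, and this is a peak at the same time $p_k$. The irrationality of $\zeta_0$ ensures that no mode meets $\zeta$ at a turning point. Since $\zeta$ is Lipschitz,
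\begin{equation}\label{eq:spacing}
d(p_k)\gtrsim K^{-1},\qquad|p_k-p_j|\gtrsim K^{-2}|k-j| .
\end{equation}

By Lemma~\ref{lem:stage}(c) and compactness, the set $\{\tau:|D(\xi,\tau)|\le a\}$ has measure $\lesssim a$, uniformly for $\xi\in[\zeta_0/2,4]$. Consequently, if $k$ is active and does not change type between $t$ and $t'$, then
\begin{equation}\label{eq:gauss}
\Big|\int_t^{t'}(\omega_k-\beta)\Big|\ge cK^3(t-t')^2 .
\end{equation}
This inequality takes the place of a spectral gap.

\section{Linear estimates}

\subsection{Energy dissipation}
Let $h$ be bounded in $\|\cdot\|_*$. The forward problem $\partial_tR=LR+h$ is well posed in the norm $\tn\cdot$. Indeed, by \eqref{eq:trace},
\begin{equation}\label{eq:ridgebound}
\|(L-\Delta)R\|_*\lesssim K^2\|R\|_\theta,
\end{equation}
and the semigroup $e^{t(\Delta-K^2)}$ maps $\|\cdot\|_*$ to $\tn\cdot$ with the integrable bound $C(K^2t)^{-0.985}e^{-K^2t/2}$.

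\begin{lemma}\label{lem:damping}
Let $\varpi>0$ be a weight on stage $n$ with $|\dot\varpi|\lesssim K^2\varpi$. Suppose that $\partial_tR=LR+h$, and that $(LR,R)\le(\dot\varpi/\varpi-cK^2)(R,R)$ along the solution. Then, for some $c'>0$,
\[
\frac{\tn{R(t)}}{\varpi(t)}\lesssim e^{-c'K^2(t-t_n)}\frac{\tn{R(t_n)}}{\varpi(t_n)}+K^{-2}\sup_{[t_n,t]}\frac{\|h\|_*}{\varpi}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ridgebound} and interpolation, $K(LR,R)\le-\frac12K^2\|R\|_1^2+CK^2\|R\|_0^2$. A convex combination of this inequality with the hypothesis gives, with a smaller $c$,
\[
K(LR,R)\le(\dot\varpi/\varpi-cK^2)\|R\|_0^2-cK^2\|R\|_1^2 .
\]
The energy identity then yields the claim with $\|R(t)\|_0$ on the left. Next, $R/\varpi$ solves the equation with generator $\Delta-K^2$ and a source of size $\lesssim(K^2\|R\|_\theta+\|h\|_*)/\varpi$ in $\|\cdot\|_*$. We apply Duhamel's formula and the smoothing bound above. The inequality $\|R\|_\theta\le a\tn R+C_a\|R\|_0$, with $a$ small, allows us to absorb the highest norm.
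\end{proof}

\subsection{The free modes}
Fix signs $\varsigma_n\in\{\pm1\}$ for $n\ge n_0$, and an integer $N>n_0$. We work on $[t_N,T]$, with constants independent of $N$ and of the signs. A family of \emph{controls} is a family of numbers $\mathbf c=(c_{n,k})$, with $n_0\le n\le N$ and $k\in\cK_n$, such that
\begin{equation}\label{eq:controls}
|c_{n,k}|\le K_n^{-1/4}\,b(p_{n,k}).
\end{equation}
We drop the index $n$ when the stage is clear. During stage $n$, set
\[
u^{\mathbf c}=\sum_{k\in\cK_n}c_k\,\Gamma_k(t)\,e_{2K+k},\qquad\Gamma_k(t)=\exp\int_{p_k}^t\omega_{2K+k}.
\]
By \eqref{eq:gauss}, $\Gamma_k(t)b(p_k)\le e^{-cK^3(t-p_k)^2}b(t)$. By \eqref{eq:spacing}, the squares of these Gaussian factors have sum $\lesssim K^{1/2}$. Hence
\begin{equation}\label{eq:uc}
\tn{u^{\mathbf c}}\lesssim b,\qquad\text{and}\qquad \tn{u^{\mathbf c}}\lesssim e^{-cK}b\ \text{ at the ends of each stage}.
\end{equation}

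Given a flux $G$, we look for $u=\Pi^\perp u$ solving
\begin{equation}\label{eq:free}
\partial_tu=Lu+\Pi^\perp G,\qquad u(t_N^-)=0 .
\end{equation}
At each $t_n$, the modes that cease to be free are removed from $u$. We write $a_k=k(u,e_k)$ for active $k$. For each maximal time interval on which a mode $k$ is fast, we add one unknown and one condition.
\begin{itemize}
\item At the left end, which is a valley or $t_N$, the function $u$ may jump by an unknown multiple of $e_k$. We denote the jump of $a_k$ at $p_{n,k}$ by $J_{n,k}$.
\item At the right end, $a_k$ is prescribed. The value is $c_{n,j}$ if $k=2K_n+j$ and the end is $p_{n,j}$. It is $\varsigma_n\eps(t_n^+)$ if $k=K_n$ and the end is $t_n$, with $n_0\le n<N$. It is $0$ in all other cases.
\end{itemize}
The mode $K_n$ is indeed fast just before $t_n$, because $2\zeta_0<1/3<\xi^*$. We call its prescribed value the \emph{seed} of stage $n$.

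\begin{proposition}\label{prop:free}
Assume \eqref{eq:controls} and $\|\Pi^\perp G\|_*\lesssim K^{1.1}b$. Then this problem has a unique solution, and
\begin{equation}\label{eq:freebound}
\tn{u-u^{\mathbf c}}\lesssim K^{-2/5}b .
\end{equation}
Moreover, for $k\in\cK_n$ there is an interval $\mathcal I_k$, independent of the data, with the following properties. It contains $p_k$ and one of the points $p_k\pm K^{-1.4}$, it lies within distance $K^{-1.4}$ of $p_k$, and
\begin{equation}\label{eq:jump}
J_{k}=-\int_{\mathcal I_k}e^{\int_t^{p_k}\omega_k}\,k\langle G,\nabla e_k\rangle\,\rd t+O\big(K^{-0.9}b(p_k)\big).
\end{equation}
On $\mathcal I_k$ we have $e^{\int_t^{p_k}\omega_k}b(t)\le e^{-cK^3(t-p_k)^2}b(p_k)$.
\end{proposition}

\begin{proof}
We begin with an a priori estimate. Let $\tilde u=u-\sum a_ke_k$, where the sum runs over the active modes. This remainder has no jump inside a stage. Away from the jumps,
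\begin{align*}
\dot a_k&=\omega_ka_k+f_k,& f_k&=k\langle G,\nabla e_k\rangle+k(u,\partial_te_k)+(\lambda_k-\omega_k)a_k,\\
\partial_t\tilde u&=L\tilde u+h,& h&=\Pi^\perp G-\sum_k\Big[\big(k\langle G,\nabla e_k\rangle+k(u,\partial_te_k)\big)e_k+a_k\partial_te_k\Big].
\end{align*}
Set $Z=\sup_tK^{2/5}\tn{u-u^{\mathbf c}}/b$ and $Z'=1+K_{n_0}^{-1/2}Z$. By \eqref{eq:lambda}, \eqref{eq:ek} and \eqref{eq:uc},
\[
\|(f_k)\|_{\ell^2}+\|h\|_*\lesssim\|\Pi^\perp G\|_*+K\|u\|_0\lesssim K^{1.1}Z'b .
\]

The remainder $\tilde u$ is orthogonal to the active $e_k$. An inactive free mode has $\lambda_k\le K^2\Lambda(\zeta_0/2,v)$. So $(L\tilde u,\tilde u)\le(\beta-cK^2)(\tilde u,\tilde u)$, and Lemma~\ref{lem:damping} gives
\begin{equation}\label{eq:utilde}
\frac{\tn{\tilde u(t)}}{b(t)}\lesssim e^{-c'K^2(t-t_n)}\frac{\tn{\tilde u(t_n^+)}}{b(t_n^+)}+K^{-0.9}Z'.
\end{equation}
In particular, $\tn{\tilde u}\lesssim K^{-0.9}Z'b$ at the end of every stage.

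To an active mode $k$ and a time $t$ we attach an \emph{anchor} $t^\circ$. If $k$ is fast, this is the right end of the current fast interval. If $k$ is slow, it is the left end of the current slow interval, which is a peak or the first time at which $k$ is active. Then
\begin{equation}\label{eq:duhamel}
a_k(t)=a_k(t^\circ)e^{\int_{t^\circ}^t\omega_k}+\int_{t^\circ}^te^{\int_{t'}^t\omega_k}f_k(t')\,\rd t'.
\end{equation}
For $t'$ between $t^\circ$ and $t$, the choice of the anchor and \eqref{eq:gauss} give
\begin{equation}\label{eq:kernel}
e^{\int_{t'}^t\omega_k}\,b(t')\lesssim e^{-cK^3(t-t')^2}b(t).
\end{equation}
By Minkowski's inequality, the integrals in \eqref{eq:duhamel} have $\ell^2$ norm $\lesssim K^{-3/2}K^{1.1}Z'b$. The nonzero anchor values are of three kinds.
\begin{itemize}
\item The controls contribute exactly $u^{\mathbf c}$ during their own stage. In other stages they contribute $O(e^{-cK}b)$, by \eqref{eq:spacing} and \eqref{eq:kernel}.
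\item The seeds contribute $O(K^{-2/5}b)$. Indeed $b=K^{2/5}\eps$ at the ends of a stage, and only boundedly many seeds are active at a given time.
\item Newly active modes take their values from $\tilde u$ at the end of the previous stage, or start from zero at $t_N$. They contribute $O(K^{-0.9}Z'b)$.
\end{itemize}
Thus $\tn{\sum a_ke_k-u^{\mathbf c}}\lesssim K^{-2/5}Z'b$. Together with \eqref{eq:uc} and the bound at the end of the previous stage, this gives $\tn{\tilde u(t_n^+)}\lesssim K^{-2/5}Z'b$. Then \eqref{eq:utilde} yields $Z\lesssim Z'$. For $n_0$ large we conclude that $Z\lesssim1$, which is \eqref{eq:freebound}.

If $G$ and all prescribed values vanish, the same argument gives $Z\lesssim K_{n_0}^{-1/2}Z$, so $u=0$. The jumps therefore solve a finite, square and injective linear system. This proves existence and uniqueness.

Finally, let $t_-<p_k<t_+$ be the anchors on the two sides of a valley. By \eqref{eq:duhamel},
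\[
J_k=-\int_{t_-}^{t_+}e^{\int_t^{p_k}\omega_k}f_k\,\rd t+O(e^{-cK}b(p_k)),
\]
because an anchor of $k$ with a nonzero value lies at distance $\gtrsim1/K$ from $p_k$. The interval $[t_-,t_+]$ contains all times of the stage with $\tau\in[\tau_1,\tau_2]$. Let $\mathcal I_k$ be its part within distance $K^{-1.4}$ of $p_k$. By \eqref{eq:kernel}, the rest of the integral is $O(e^{-cK^{0.2}}b(p_k))$. During this stage $u^{\mathbf c}$ has no component on mode $k$. So the last two terms of $f_k$ are $O(K^{0.6}b)$, by \eqref{eq:freebound}. This proves \eqref{eq:jump}.
\end{proof}

\section{Nonlinear estimates}

\subsection{Truncation of the flux}
Let $[a]_m=\max\{-m,\min\{a,m\}\}$, $\eta=K^{-2}$ and $\nu(p)=p/|p|$. For $x\ne0$, $r\in\R$ and $p\in\R^2$, define
\[
\Phi(t,x;r,p)=\chi\big(\bar\rho+[r]_{\eta\bar\rho}\big)\Big(\nu\big(-P+[p_1]_{\eta|P|},\,p_2\big)-\bn\Big),\qquad F[s]=\chi r\,\bn+\Phi(t,x;r,\nabla s).
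\]
The function $\Phi$ is continuous and piecewise smooth in $(r,p)$. The flux $F[s]$ coincides with the one in \eqref{eq:weak} as soon as
\begin{equation}\label{eq:inactive}
|r|\le\eta\bar\rho,\qquad|\partial_xs|\le\eta|P| .
\end{equation}
We shall solve $\partial_ts=\Delta s+F[s]$ and check \eqref{eq:inactive} afterwards. We write this equation as $\partial_ts=Ls+G[s]$, with $G[s]=G_0s+\cN[s]$, where $\cN[s]=\cN(t,x;r,\nabla s)$ and
\begin{align*}
G_0s&=\chi r\,\bn+\Big(0,\ \frac{\chi\bar\rho}{|P|}\ind_{|x|\ge\eps}\,\partial_ys-\ell\,\partial_ys(0,y)\,\delta_0(x)\Big),\\
\cN(t,x;r,p)&=\Phi(t,x;r,p)-\Big(0,\ \frac{\chi\bar\rho}{|P|}\ind_{|x|\ge\eps}\,p_2\Big).
\end{align*}
The linear operator $G_0$ preserves each mode, and
\begin{equation}\label{eq:G0}
\|G_0s\|_*\lesssim K\tn s .
\end{equation}
To see this, note that $\int_{\eps\le|x|\le1/K}\chi\bar\rho/|P|\,\rd x=\ell+O(1)$, by \eqref{eq:background} and \eqref{eq:rates}. On this range of $x$, \eqref{eq:trace} allows us to replace $\partial_ys$ and the gradient of the test function by their values at $x=0$. On $|x|\ge1/K$ we have $\bar\rho/|P|\lesssim K$. This last part and the term $\chi r\bn$ are controlled by \eqref{eq:dual}.

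\subsection{The interaction of the modes}
Let $\cX$ be the set of tuples $(r_0,A,R,z,\mathbf c)$ on $[t_N,T]$ of the following kind. The controls $\mathbf c$ satisfy \eqref{eq:controls}. The other entries are measurable in time. The function $r_0$ is even and depends only on $(t,x)$, $A$ is a scalar, $R=\Pi R$ and $z=\Pi^\perp z$. During stage $n$ we require $\varsigma_nA>0$ and
\begin{equation}\label{eq:X}
\|r_0\|_{H^{1/2}(\R)}\le C_0,\qquad\Big|\log\frac{|A|}\eps\Big|\le2e^{C_1\tau}-1,\qquad\tn R\le w,\qquad\tn z\le K^{-0.39}b .
\end{equation}
The constants $C_0$ and $C_1$ are fixed in Section~\ref{sec:proof}. Implicit constants may now depend on $C_1$. To an element of $\cX$ we associate
\[
s=s^\flat+u,\qquad s^\flat=(\alpha-\partial_x^2)^{-1}r_0+Ae_K+R,\qquad u=u^{\mathbf c}+z .
\]

\begin{proposition}\label{prop:nonlinear}
For every element of $\cX$, the flux $G=G[s]$ satisfies
\begin{align}
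\|\Pi G\|_*&\le C_2K|A|\Big(1+\Big|\log\frac{|A|}\eps\Big|\Big)+CK^{1.1}w,\label{eq:latticeflux}\\
\|\Pi^\perp G\|_*&\lesssim K^{1.1}b,\label{eq:freeflux}
\end{align}
where $C_2$ does not depend on $C_1$. If $d(t)\ge K^{-2}\log^2K$ and $k\in\cK_n$, then
\begin{equation}\label{eq:coupling}
k\langle G,\nabla e_k\rangle=\frac{\chi}{2\kappa}\,k\,g_k\,g_{2K+k}\,c_k\,\Gamma_k(t)+O(K^{0.71}b).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Pointwise bounds.} Let $Q=(P^2+p_2^2)^{1/2}$. Whatever the values of $r$ and $p_1$, the truncated quantities are $\tilde\rho=\bar\rho(1+O(\eta))$ and $\tilde P=P(1+O(\eta))$. Therefore
\begin{equation}\label{eq:Phi}
|\Phi|\lesssim\frac{\bar\rho|p_2|}Q,\qquad|\partial_r\Phi|\lesssim\frac{|p_2|}Q,\qquad\partial_{p_2}\Phi_2=\frac{\chi\tilde\rho\tilde P^2}{(\tilde P^2+p_2^2)^{3/2}},
\end{equation}
and the other entries of $\partial_p\Phi$ are $O(\bar\rho|p_2|/Q^2)$. By \eqref{eq:cells} and \eqref{eq:X}, we have $|p_2|\le K^2\eps$ along the whole segment from $s^\flat$ to $s$.

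\emph{The periodic part.} For $|x|<\eps$ we have $|\cN|\lesssim\min(1,|p_2|/|x|)$. For $|x|\ge\eps$,
\[
|\cN|\lesssim\frac{\bar\rho|p_2|}{|P|}\Big(\eta+\min\Big\{1,\frac{|p_2|}{|P|}\Big\}\Big).
\]
If $|p_2|\le B\eps$, it follows that $\int_{|x|\le1}|\cN|\,\rd x\lesssim B\eps(1+|\log B|)$. For $|x|\ge1$ we have $|\cN|\lesssim|p_2|$. Since $s^\flat$ is $2\pi/K$-periodic, we may take $B\eps=C(|A|+w)$ for it. With \eqref{eq:dual}, this gives
\begin{equation}\label{eq:Nflat}
\|\cN[s^\flat]\|_*\le CK|A|\big(1+|\log(|A|/\eps)|\big)+C'Kw\log K,
\end{equation}
where $C$ is independent of $C_1$.

\emph{The difference.} Put $x_0=K^{-10}b$ and $x_1=K^4\eps$, so that $x_0<\eps<x_1$. On $|x|\le x_0$ the function $\cN=\Phi$ is bounded. So this region contributes $O(Kx_0)$ to $\|\cN[s]-\cN[s^\flat]\|_*$. On $|x|>x_0$ the difference equals $\cM u$, where
\[
\cM\varphi=\ind_{|x|>x_0}\big(\overline{\partial_r\cN}\,(\alpha-\Delta)\varphi+\overline{\partial_p\cN}\,\nabla\varphi\big)
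\]
and the bars denote averages along the segment from $s^\flat$ to $s$. We claim that
\begin{equation}\label{eq:M}
\|\cM\varphi\|_*\lesssim K^{1.1}\tn\varphi .
\end{equation}

Three parts of $\cM$ are estimated directly from \eqref{eq:trace}, \eqref{eq:dual} and \eqref{eq:Phi}.
\begin{itemize}
\item On $|x|\ge1$ the coefficients are bounded. This part contributes $O(K\tn\varphi)$.
\item On $|x|\le1$ we have $|\partial_r\cN|\lesssim\min(1,x_1/|x|)$, whose $L^2(\rd x)$ norm is $O(e^{-cK})$. This part contributes $O(e^{-cK}\tn\varphi)$.
\item On $x_1\le|x|\le1$ we have $|\partial_p\cN|\lesssim K^{-2}/|x|$, whose integral is $O(K^{-1})$. This part contributes $O(\tn\varphi)$.
\end{itemize}
There remains the \emph{layer} $x_0<|x|<x_1$. Let $m(y)$ be the integral of $|\overline{\partial_p\cN}|$ across it. By \eqref{eq:dual} and \eqref{eq:cells}, it suffices to show that the mean of $m^2$ over each cell is $O(K^{0.2})$. Since $|\partial_p\cN|\lesssim1/|x|$, \eqref{eq:rates} gives
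\[
m\lesssim\log(x_1/x_0)\lesssim\log K+K^2d\lesssim K .
\]
This settles the case $d\le K^{-2}\log^2K$.

Now let $d\ge K^{-2}\log^2K$. Then $w\le2\eps K^{-1}\log K$ and $b\le K^{-20}\eps$. The function $R$ is even and $2\pi/K$-periodic, so $\partial_yR$ vanishes at the zeros of $\sin Ky$. Hence $|\partial_yR|\lesssim w|\sin Ky|^{0.45}$ by \eqref{eq:cells}. Consider the set
\[
Y=\{y:\ |\sin Ky|\ge K^{-1.81}\}.
\]
For $y\in Y$ and $|x|\le x_1$, along the whole segment,
\begin{equation}\label{eq:p2}
p_2=-Ag_K\sin Ky\,\big(1+O(\vartheta(y))\big),\qquad\vartheta(y)=K^{-1}\log K\,|\sin Ky|^{-0.55}.
\end{equation}
Here $\vartheta=o(1)$ on $Y$, because $1.81\times0.55<1$. Thus $Q\gtrsim|x|+K^{-2}\eps$, and $m\lesssim\log K$ on $Y$. The complement of $Y$ fills a fraction $O(K^{-1.81})$ of each cell. So the mean of $m^2$ over a cell is $O(K^{0.19})$, and \eqref{eq:M} is proved.

Since $\tn u\lesssim b\le w$ and $\Pi^\perp\cN[s^\flat]=0$, the bounds \eqref{eq:latticeflux} and \eqref{eq:freeflux} follow from \eqref{eq:G0}, \eqref{eq:Nflat} and \eqref{eq:M}.

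\emph{The resonant term.} Let $k\in\cK_n$. Neither $G[s^\flat]$ nor $G_0u^{\mathbf c}$ has a component on mode $k$. The terms $G_0z$ and $\cM z$ contribute $O(K^{1.1-0.39}b)$ to \eqref{eq:coupling}. It remains to compute $k\langle\cM u^{\mathbf c},\nabla e_k\rangle$.

The three parts listed above contribute $O(b)$, where we use the decay of $e_k$ for the first one. The layer over the complement of $Y$ contributes $O(K\cdot K\cdot K^{-1.81}b)$, by \eqref{eq:cells}. In the rest of the layer we may replace $\nabla u^{\mathbf c}$ and $\nabla e_k$ by their values at $x=0$, with an error $O(e^{-cK}b)$. Their first components vanish there by evenness, so only the entry $\partial_{p_2}\cN_2$ matters.

For a constant $a$ with $0<|a|\lesssim\eps$,
\[
\int_{|x|<x_1}\frac{\kappa^2x^2\,\rd x}{(\kappa^2x^2+a^2)^{3/2}}=\frac2\kappa\Big(\log\frac{2\kappa x_1}{|a|}-1\Big)+O(K^{-8}).
\]
The integrand is monotone in $|a|$, so \eqref{eq:p2} allows us to compare with this formula. Using also \eqref{eq:background} and \eqref{eq:Phi}, we obtain for $y\in Y$
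\[
\int_{x_0<|x|<x_1}\overline{\partial_{p_2}\cN_2}\,\rd x=-\frac{2\chi}\kappa\log|\sin Ky|+C(t)+O(\vartheta(y)),
\]
where $C(t)$ is bounded and independent of $y$. The mean of $\vartheta$ over a cell is $O(K^{-1}\log K)$, so this error contributes $O(b\log K)$. Extending the $y$ integral of the first two terms from $Y$ to $\T$ costs $O(b)$. The constant $C(t)$ then drops out, because $u^{\mathbf c}$ has no component on mode $k$. We are left with
\[
\frac{2\chi}\kappa\,k\,g_k\sum_{j\in\cK_n}c_j\Gamma_jg_{2K+j}\int_\T\big(-\log|\sin Ky|\big)\sin\big((2K+j)y\big)\sin(ky)\,\rd y .
\]
Recall that $-\log|\sin Ky|=\log2+\sum_{i\ge1}i^{-1}\cos(2iKy)$. Since $0<j,k<K/10$, the integral equals $1/4$ if $j=k$ and vanishes otherwise. This proves \eqref{eq:coupling}.
\end{proof}

\section{Construction of the non-planar solutions}\label{sec:proof}

We first solve the truncated equation on $[t_N,T]$ by a fixed point argument. We then let $N\to\infty$ and remove the truncation.

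\begin{proof}[Proof of Theorem \ref{thm:main} -- Step 1: a map from $\cX$ to itself]
Take an element of $\cX$ and let $G=G[s]$. We define its image $(r_0^\sharp,A^\sharp,R^\sharp,z^\sharp,\mathbf c^\sharp)$ one component at a time.

\emph{The mean.} Let $r_0^\sharp$ solve
\[
\partial_tr_0^\sharp=\partial_x^2r_0^\sharp+\chi\partial_x(r_0^\sharp\sign x)-\partial_x\int_\T\Phi_1(t,x;r,\nabla s)\,\rd y,\qquad r_0^\sharp(t_N)=0 .
\]
Since $|\Phi|\lesssim\bar\rho$, Duhamel's formula gives $\|r_0^\sharp\|_{L^2}\lesssim t^{1/2}$ and $\|r_0^\sharp\|_{H^{1/2}}\le C_0$. This fixes $C_0$.

\emph{The free modes.} By \eqref{eq:freeflux}, Proposition~\ref{prop:free} applies to $G$ and $\mathbf c$. Let $u^\sharp$ be the solution and put $z^\sharp=u^\sharp-u^{\mathbf c}$. Then $\tn{z^\sharp}\le CK^{-2/5}b\le K^{-0.39}b$.

\emph{The controls.} Inserting \eqref{eq:coupling} into \eqref{eq:jump} gives
\[
J_k=-I_kc_k+O\big(K^{-0.79}b(p_k)\big),\qquad I_k=\frac{\chi k}{2\kappa}\int_{\mathcal I_k}g_k\,g_{2K+k}\exp\Big(\int_{p_k}^t(\omega_{2K+k}-\omega_k)\Big)\rd t .
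\]
The two rates agree at $p_k$, so $|\omega_{2K+k}-\omega_k|\lesssim K^3|t-p_k|$. The integrand is positive, and it is $\gtrsim1$ for $|t-p_k|\le K^{-3/2}$. Hence $I_k\gtrsim K^{-1/2}$. We set
\[
c_k^\sharp=c_k+J_k/I_k .
\]
Then $|c_k^\sharp|\lesssim K^{-0.29}b(p_k)$, so $\mathbf c^\sharp$ satisfies \eqref{eq:controls}.

\emph{The multiples of $K$.} We proceed forwards in time, stage by stage. During stage $n$ we solve
\begin{equation}\label{eq:AR}
\begin{aligned}
&\partial_tR^\sharp=LR^\sharp+\Pi G-f e_K-A\,\partial_te_K,\qquad f:=K\langle G,\nabla e_K\rangle+K(R^\sharp,\partial_te_K),\\
&\dot A^\sharp=(\lambda_K+f/A)A^\sharp,\qquad A^\sharp(t_n^+)=\varsigma_n\eps(t_n^+).
\end{aligned}
\end{equation}
We take $R^\sharp(t_N)=0$. For $n<N$, with $\Pi$ the projection of stage $n$, we take
\[
R^\sharp(t_n^+)=\Pi\big(A^\sharp e_{3K}+R^\sharp+u^\sharp\big)(t_n^-)-\varsigma_n\eps(t_n^+)e_K .
\]
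By the choice of the seed, $(R^\sharp,e_K)=0$ at $t_n^+$. Equation \eqref{eq:AR} gives $\frac{\rd}{\rd t}(R^\sharp,e_K)=\lambda_K(R^\sharp,e_K)$, so this orthogonality persists. By \eqref{eq:lambda}, \eqref{eq:gap} and Lemma~\ref{lem:dispersion}(a),
\[
(LR^\sharp,R^\sharp)\le(\omega_K-2c_0K^2)(R^\sharp,R^\sharp),\qquad\text{whereas}\qquad\dot w/w\ge\omega_K-c_0K^2 .
\]
By \eqref{eq:latticeflux}, the source in the equation for $R^\sharp$ is $\lesssim K\eps+K^{1.1}w+K\|R^\sharp\|_0$. We have $K\eps\le K^2w/\log K$, and the last term can be absorbed. Lemma~\ref{lem:damping} yields
\[
\frac{\tn{R^\sharp(t)}}{w(t)}\lesssim e^{-c'K^2(t-t_n)}\frac{\tn{R^\sharp(t_n^+)}}{w(t_n^+)}+\frac1{\log K}.
\]

We argue by induction on the stages. If $\tn{R^\sharp(t_n^+)}\le w(t_n^+)$, then $\tn{R^\sharp}\lesssim w/\log K$ at the end of stage $n$, with a constant independent of $n$. At that time $w\approx K^{1/2}\eps$ and $\tn{u^\sharp}\lesssim\eps$. We also have $|A^\sharp|\lesssim\eps$, by the estimate below. So the next stage starts with $\tn{R^\sharp}\lesssim w/\log K$, and $\tn{R^\sharp}\le w$ holds throughout that stage.

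To bound $A^\sharp$, note that \eqref{eq:latticeflux} and \eqref{eq:X} give
\[
|f/A|\le2C_3Ke^{C_1\tau}+CK^{1.1}w/\eps,
\]
with $C_3$ independent of $C_1$. Over one stage, the integral of $K^{1.1}w/\eps$ is $O(K^{-0.4})$, and that of $\lambda_K-\omega_K$ is $O(K^{-1})$. We choose $C_1=\gamma C_3$. Since $\dot\eps/\eps=\omega_K$ and $K\,\rd t=\gamma\,\rd\tau$, we get
\[
\Big|\log\frac{|A^\sharp|}\eps\Big|\le2(e^{C_1\tau}-1)+O(K^{-0.4})\le2e^{C_1\tau}-1 .
\]
So the image belongs to $\cX$, provided $n_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} -- Step 2: the fixed point and the limit $N\to\infty$]
Give $\cX$ the topology of $L^2$ in time, with values in $L^2_{\rm loc}$ for $r_0$, in $\R$ for $A$, and in $H^2_{\rm loc}$ for $R$ and $z$. The controls range over a compact box. Then $\cX$ is a nonempty closed convex subset of a Fr\'echet space.

The images $R^\sharp$ and $z^\sharp$ are bounded in $L^\infty_tH^{2.45}$, and $r_0^\sharp$ is bounded in $L^\infty_tH^{1/2}$. Between finitely many fixed times, all time derivatives are bounded in weaker norms. By the Aubin--Lions lemma, the image of $\cX$ is relatively compact.

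The map is also continuous. Along a convergent sequence in $\cX$, the fluxes $\Phi$ converge in $L^2$ by dominated convergence, and the linear terms of $G$ converge weakly. The images are obtained from $G$ by solving linear problems and by integrating $f/A$, where $1/A$ converges strongly. So they converge weakly, and then strongly by compactness.

The Schauder--Tychonoff theorem provides a fixed point. There $\mathbf c^\sharp=\mathbf c$, so all the jumps $J_{n,k}$ vanish. Moreover, \eqref{eq:AR} says that $U=Ae_K+R$ solves $\partial_tU=LU+\Pi G$. The data at each $t_n$ were chosen to make $s$ continuous. We have thus found a solution $s^N$ of $\partial_ts=\Delta s+F[s]$ on $[t_N,T]$. It satisfies, uniformly in $N$,
\begin{equation}\label{eq:final}
\|r(t)\|_{L^2}\lesssim t^{1/2},\qquad\|\partial_ys(t)\|_{L^\infty}\le K^2\eps,\qquad\varsigma_nK(s,e_K)\approx\eps\quad\text{in stage }n .
\end{equation}
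By the same compactness argument and a diagonal extraction, a subsequence of $s^N$ converges to a solution $s$ on $(0,T]$ that satisfies \eqref{eq:final}. As $F[s]$ is bounded in $L^\infty_tL^2$, the corresponding $r$ lies in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and $r(0)=0$. Since $K\approx1/t$, \eqref{eq:weights} gives
\begin{equation}\label{eq:epssize}
e^{-C/t}\le\eps\le K^2\eps\le e^{-2c/t}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} -- Step 3: removal of the truncation]
We have
\begin{equation}\label{eq:mild}
r(t)=-\int_0^t\dv e^{(t-t')\Delta}\big(\chi r\,\bn+\Phi\big)(t')\,\rd t',\qquad|\Phi|\lesssim\bar\rho\min\Big\{1,\frac{|\partial_ys|}{|P|}\Big\}.
\end{equation}
Recall that $\bar\rho\approx e^{-\chi|x|}$. For $t\le1$ the heat kernel satisfies
\[
\big|\nabla e^{t\Delta}(e^{-\chi|x|}\varphi)\big|\lesssim e^{-\chi|x|}\min\Big\{t^{-1/2}\|\varphi\|_{L^\infty},\ t^{-3/4}\big\|\sup_y|\varphi|\big\|_{L^2(\R)}\Big\}.
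\]
With $\Phi$ regarded as given, \eqref{eq:mild} is uniquely solvable by iteration in $L^2$, and also in $e^{-\chi|x|}L^\infty\subset L^2$. Hence $m(t)=\|r(t)/\bar\rho(t)\|_{L^\infty}$ is bounded.

The maximum principle gives $|s|\le m\bar S$. By the interior gradient estimate and \eqref{eq:background}, it follows that
\begin{equation}\label{eq:far}
|\nabla s|\lesssim m\bar S\lesssim m|P|\qquad\text{for }|x|\ge1 .
\end{equation}
Combining this with \eqref{eq:final} and \eqref{eq:epssize}, we find
\[
|\Phi|/\bar\rho\lesssim m(t)+\ind_{|x|\le1}\min\{1,e^{-2c/t}/|x|\}.
\]
The last term has $L^2(\R)$ norm $\lesssim e^{-c/t}$. So \eqref{eq:mild} gives $m(t)\lesssim t^{1/2}\sup_{[0,t]}m+e^{-c/t}$, and therefore $m(t)\lesssim e^{-c/t}$.

Estimating the $C^{1/4}$ norm in \eqref{eq:mild} costs an extra factor $(t-t')^{-1/8}$, which keeps the kernel integrable. Thus $\|r\|_{C^{1/4}}\lesssim e^{-c/t}$, and Schauder's estimate gives $\|\nabla^2s\|_{L^\infty}\lesssim e^{-c/t}$. By evenness $\partial_xs(t,0,y)=0$. Together with \eqref{eq:far}, this gives $|\partial_xs|\lesssim e^{-c/t}|P|$ everywhere.

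Since $\eta\approx t^2$, the conditions \eqref{eq:inactive} hold on $(0,T]$ once $n_0$ is large. Hence $\rho=\bar\rho+r$ solves \eqref{model} with initial datum $\rho_0$, and \eqref{eq:close} holds with a smaller $c$. Evenness about $y=0$ and $y=\pi$ gives the no-flux conditions.

Finally, $e_K$ has zero mean in $y$ and $K|e_K|\lesssim1$. So
\[
\eps\lesssim K|(s,e_K)|=K\Big|\iint\rho\,e_K\Big|\lesssim\Big\|\rho-\int_\T\rho\,\rd y\Big\|_{L^1}.
\]
With \eqref{eq:epssize}, this proves \eqref{eq:nonplanar}. In the same way $\eps\lesssim K^{1/2}E$, so these solutions saturate Proposition~\ref{prop:upper} up to the value of the constant. By \eqref{eq:final}, the sign $\varsigma_n$ can be read from the solution during stage $n$. Distinct sign sequences therefore give distinct solutions, all on the same interval $[0,T]$.
\end{proof}

\appendix

\section{The dispersion relation}\label{app:dispersion}

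\begin{proof}[Proof of Lemma \ref{lem:dispersion}]
We have $\Lambda=2\xi v-m\xi-\xi^2$ with $m=\frac12\big(\sqrt{\xi^2+8\xi v}-\xi\big)$. This gives the regularity and the homogeneity. It also gives $\partial_\xi\Lambda(0,v)=2v$ and $\partial_v\Lambda(0,v)=0$.

For $\xi>0$ put $\phi=m/\xi$. Then $\phi(\phi+1)=2v/\xi$, so $\phi$ decreases with $\xi$, and
\[
\Lambda=\frac{4v^2(\phi-1)}{\phi^2(\phi+1)},\qquad\partial_v\Lambda=\frac{8v}{(\phi+1)(2\phi+1)} .
\]
The second formula proves (b). The derivative of the first with respect to $\phi$ has the sign of $1+\phi-\phi^2$. It vanishes only at the golden ratio, where $\xi=2v/\phi^3=2(\sqrt5-2)v$. This proves (a).

By (b), the difference $\Lambda(2,v)-\Lambda(1,v)$ increases with $v$. At $v=3$ it equals $(10-2\sqrt{13})-3<0$, which proves (c).

Finally, $\Lambda(2+\xi,v)-\Lambda(\xi,v)$ vanishes at $(\xi,v)=(0,2)$. At that point its derivative in $v$ is positive and its derivative in $\xi$ is negative. The implicit function theorem gives (d).
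\end{proof}

\section{The maximal rate of separation}\label{app:upper}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The argument is in the spirit of Yudovich's uniqueness proof \cite{Yudovich}. No symmetry is assumed. Let $\mathbf n$ be the drift direction of $\rho$, so that $F=\chi r\mathbf n+\chi\bar\rho(\mathbf n-\bn)$. We have $|\mathbf n-\bn|\le2\min\{1,|\nabla s|/|P|\}$, including at points where $\nabla S=0$. Testing \eqref{eq:weak} with $s$ gives
\[
\frac12\frac{\rd}{\rd t}E^2=-\|r\|_{L^2}^2+\alpha E^2+\int_\Omega F\cdot\nabla s .
\]
Let $g(y)=\sup_x|\nabla s(x,y)|$. Then $\|g\|_{L^2}^2\lesssim\|\nabla s\|_{L^2}\|\nabla^2s\|_{L^2}\lesssim E\|r\|_{L^2}$. For $0<h\le1/e$, we split the integral at $|x|=h$ and use \eqref{eq:background} to obtain
\[
\int_\Omega F\cdot\nabla s\lesssim E\|r\|_{L^2}+h\|g\|_{L^2}+|\log h|\,\|g\|_{L^2}^2+E^2 .
\]
Young's inequality yields $\frac{\rd}{\rd t}E^2\lesssim h^2+E^2\log^2h$. Whenever $0<E\le1/e$ we may take $h=E$. This gives $\dot E\le CE\log^2E$, that is, $\frac{\rd}{\rd t}\big(1/|\log E|\big)\le C$. The claim follows by integration.
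\end{proof}

\end{document}
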